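\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[top=72pt,bottom=96pt,left=72pt,right=72pt]{geometry}

\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\R{\mathbb{R}}
\def\End{\mathrm{End}}
\def\Ric{\mathrm{Ric}}
\def\vol{\mathrm{Vol}}
\def\scal{\mathrm{scal}}
\def\dist{\mathrm{dist}}
\def\id{\mathrm{id}}
\def\dv{\,dV}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\SU{\mathrm{SU}}
\def\tr{\mathrm{tr}}
\def\Sym{\mathrm{Sym}}
\def\HM{\mathrm{H}}
\def\EM{\mathrm{E}}
\def\so{\mathfrak{so}}
\def\ssp{\mathfrak{sp}}
\def\mm{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\cW{\mathcal{W}}
\def\cV{\mathcal{V}}
\def\dW{d_{\mathcal{W}}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
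\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Question}[Lemma]{Question}

\title[Rigidity in the mean for quaternion-K\"ahler manifolds]{A spectral gap and rigidity in the mean for quaternion-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete quaternion-K\"ahler manifold of negative scalar curvature and finite volume is locally symmetric if its curvature tensor is close, on average, to that of a Wolf space of higher rank. The constant depends only on the dimension, and no pointwise bound is assumed. If the universal cover is noncollapsed, closeness on any fixed proportion of the volume suffices. In particular, locally symmetric spaces of higher rank cannot be Dehn filled or desingularised by nearby quaternion-K\"ahler metrics. These results follow from a universal gap in the spectrum of the connection Laplacian on all tensor bundles. The underlying inequality contains the linear stability theorem of Kr\"oncke and Semmelmann as a special case.
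\vskip10pt
\noindent 2020 {\it Mathematics Subject Classification}: {53C24, 53C25, 53C26, 58J50.}\\
\smallskip
\noindent
{\it Keywords}: {quaternion-K\"ahler manifolds, rigidity, spectral gap}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quaternion-K\"ahler manifolds of negative scalar curvature}
Let $(M^{4n},g)$, $n\ge2$, be a quaternion-K\"ahler manifold, that is, a Riemannian manifold with holonomy in $\Sp(1)\cdot\Sp(n)$. Such a metric is Einstein. The symmetric examples with nonzero scalar curvature are the Wolf spaces. For positive scalar curvature, the LeBrun--Salamon conjecture says that there are no other complete examples, and proofs have recently appeared in the preprints \cite{OAI26,HLW26}. We are concerned with the other sign.

\begin{Definition}
A \emph{negative quaternion-K\"ahler manifold} is a complete connected quaternion-K\"ahler manifold of dimension $4n\geq 8$ with $\Ric=-(n+2)g$.
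\end{Definition}

Its curvature tensor splits orthogonally as $R=R_0+W$. Here $R_0$ is parallel and is the curvature tensor of the quaternionic hyperbolic space $\HH H^n$, and $W$ is a curvature tensor of hyper-K\"ahler type. All noncompact Wolf spaces other than $\HH H^n$ have $W\neq0$ and rank at least two. We call them the Wolf spaces \emph{of higher rank}. They belong to $\SU(2,n)$, $\SO(4,n)$ and five exceptional groups.

In infinite volume, negative quaternion-K\"ahler metrics come in infinite-dimensional families \cite{LeB91}. In finite volume, the basic problem is open.

\begin{Question}\label{question}
Is every negative quaternion-K\"ahler manifold of finite volume locally symmetric?
\end{Question}

Horan \cite{Hor96} showed that a compact example has no quaternion-K\"ahler deformations. Kr\"oncke and Semmelmann \cite{KS24} proved that every negative quaternion-K\"ahler manifold is stable as an Einstein manifold. They deduced that it is scalar curvature rigid and, in the compact case, isolated among Einstein metrics. These results concern metrics which are everywhere close to a given one. Closeness at every point is also required in the pinching theorems of Min-Oo and Ruh \cite{MR81} and of Belegradek \cite{Bel02}, whose constants depend on the diameter and on the fundamental group respectively.

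The gluing constructions of negative Einstein metrics evade theorems of this kind. Dehn fillings \cite{And06,Bam12} and branched covers \cite{FP20} give Einstein metrics which are nearly symmetric on most of the manifold and far from symmetric on a small part. This also happens with special holonomy, as the K\"ahler--Einstein metrics of Guenancia and Hamenst\"adt \cite{GH25} show. Such constructions are the first place to look for a negative answer to Question \ref{question}. In this article, we rule them out for all Wolf spaces of higher rank.

\subsection{Rigidity of the Wolf spaces}
Let $\cW$ be the set of algebraic curvature tensors on $\R^{4n}$ which are isometric to the curvature tensor of a Wolf space of higher rank with $\Ric=-(n+2)g$. It is a finite union of $\mathrm{O}(4n)$-orbits. Hence the function
\[
\dW:M\to[0,\infty),\qquad \dW(x)=\dist(R_x,\cW)
\]
is well defined. Our main result is the following.

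\begin{Theorem}\label{thm:mean}
For $n\ge2$ and $p>\frac43$ there is an $\varepsilon=\varepsilon(n,p)>0$ such that every negative quaternion-K\"ahler manifold $M^{4n}$ of finite volume with
\[
\int_M \dW^{\,p}\dv\;\le\;\varepsilon\,\vol(M)
\]
is locally symmetric.
\end{Theorem}

There is no assumption on the diameter, the injectivity radius or the topology, and the curvature may be unbounded. If the universal cover is noncollapsed, for instance if the sectional curvature is nonpositive, it is enough to know the curvature on a small part of $M$.

\begin{Theorem}\label{thm:proportion}
For $n\geq 2$ and $\alpha,v>0$ there is an $\varepsilon=\varepsilon(n,\alpha,v)>0$ with the following property. Let $M^{4n}$ be a negative quaternion-K\"ahler manifold of finite volume such that all unit balls in its universal cover have volume at least $v$. If
\[
\vol(\{\dW\le\varepsilon\})\;\ge\;\alpha\,\vol(M),
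\]
then $M$ is locally symmetric.
\end{Theorem}

If one uses $\nabla R$ instead of $\dW$ to measure the failure of local symmetry, all constants become explicit. We regard $R$ and $W$ as endomorphisms of $\Lambda^2TM$, normalised so that the unit sphere has $R=\id$, and we put $|W|^2=\tr\, W^2$.

\begin{Theorem}\label{thm:explicit}
Let $M^{4n}$ be a negative quaternion-K\"ahler manifold of finite volume which is not locally symmetric.
\begin{enumerate}
\item Let $U=\{|\nabla R|<|W|\}$, and let $U_r$ be the set of points $x$ with $B(x,r)\subset U$. Then for all $r>0$,
\[
\vol(U_r)\le\frac{\vol(U)}{\cosh^2(r\sqrt{2n-1})}.
\]
\item If $M$ is compact, then
\[
\int_M|\nabla R|^2\dv\ge 2n\int_M|W|^2\dv,\qquad \int_M\tr\, W^3\dv\ge-\frac23\int_M\tr\, W^2\dv.
\]
\end{enumerate}
\end{Theorem}

By comparison, a Wolf space has $\tr\, W^3=-\frac{n+2}{3}\tr\, W^2$. Part (1) needs no noncollapsing assumption. It shows that non-symmetric examples cannot converge to a Wolf space of higher rank in the smooth Benjamini--Schramm sense (see \cite{ABB17} for this type of convergence). The same argument shows that a compact piece of a locally symmetric space already forces local symmetry everywhere.

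\begin{Corollary}\label{cor:isolated}
Let $X$ be a Wolf space of higher rank and let $\Gamma$ be a lattice, possibly with torsion, in the identity component of its isometry group. There are a compact domain $K$ in the regular part of $\Gamma\backslash X$ and a $\delta>0$ such that every negative quaternion-K\"ahler manifold containing a domain which is $\delta$-close to $K$ in $C^3$ is locally symmetric.
\end{Corollary}

Thus no perturbation of the metric of $\Gamma\backslash X$ can close its cusps or resolve its singularities within quaternion-K\"ahler geometry, whatever pieces are glued in.

\begin{Remark}
We do not settle Question \ref{question}. Our results say nothing about manifolds which are far from all Wolf spaces, nor about manifolds close to $\HH H^n$, because the proofs need the tensor $W$ of the model to be nonzero.
\end{Remark}

\subsection{A spectral gap}
The reason behind these results is that an almost parallel tensor on a negative quaternion-K\"ahler manifold is always close to a parallel one. The holonomy reduction gives a parallel orthogonal splitting
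\begin{equation}\label{eq:splitting}
\Lambda^2TM\cong\so(TM)=\ssp(1)\oplus\ssp(n)\oplus\mm .
\end{equation}

\begin{Definition}
A Euclidean vector bundle $V\to M$ with a metric connection is called an \emph{instanton} if its curvature is a section of $\ssp(n)\otimes\End(V)$.
\end{Definition}

\begin{Theorem}\label{thm:gap}
Let $M^{4n}$ be a negative quaternion-K\"ahler manifold, of finite or infinite volume.
\begin{enumerate}
\item On every tensor bundle, the $L^2$-spectrum of $\nabla^*\nabla$ is contained in $\{0\}\cup[n+2,\infty)$.
\item On every instanton, the $L^2$-spectrum of $\nabla^*\nabla$ is contained in $\{0\}\cup[2n,\infty)$.
\end{enumerate}
\end{Theorem}

The bounds depend neither on the bundle nor on the size of $W$. For functions on quotients of $\HH H^n$, the value $2n$ is the gap found by Kostant \cite{Kos69}, which is responsible for property (T) of $\Sp(n,1)$.

We prove Theorem \ref{thm:gap} in Section \ref{sec:gap} by bounding the Jacobi operator of the Yang--Mills functional \cite{BL81} from below. The method descends from Corlette's Bochner formula \cite{Cor92} and from the quaternionic Weitzenb\"ock formulas and vanishing theorems in \cite{NN97,SW02,Hom06}. The particular formula we use holds for arbitrary coefficient bundles and cancels the whole $\ssp(n)$-part of their curvature. For the tangent bundle, it gives the stability estimate of \cite{KS24}. In Section \ref{sec:rigidity}, we apply the gap to truncations of $W$ and prove the rigidity theorems.

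\section{The spectral gap}\label{sec:gap}

\subsection{A nonnegative quadratic form}
Let $T=\HH^n$, with quaternionic structure $I_1,I_2,I_3$, and give $\so(T)$ the inner product $-\frac12\tr(XY)$. For a subspace $\fa\subset\so(T)$ with orthonormal basis $\{X_\beta\}$, consider the symmetric operator
\[
C_\fa=-\sum_\beta X_\beta\otimes X_\beta\;\in\End(T\otimes T).
\]
Under the identification $T\otimes T=\End(T)$, it becomes $C_\fa u=\sum_\beta X_\beta uX_\beta$.

\begin{Lemma}\label{lem:algebra}
Let $n\ge2$ and $0\le t\le\frac23(n+1)$. Then the operator
\[
P_t=\id-2\,C_{\ssp(n)}-t\,C_{\ssp(1)}+\frac{t}{n-1}\,C_\mm
\]
is nonnegative.
\end{Lemma}

\begin{proof}
The endomorphisms commuting with $I_1,I_2,I_3$ form the space $\ssp(n)\oplus S\oplus\R\,\id$, where $S$ consists of the symmetric trace-free ones. These three spaces and their products with $\ssp(1)=\mathrm{span}\{I_a\}$ decompose $\End(T)$ into six orthogonal summands. We have
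\[
C_{\so(T)}u=u^{\top}-(\tr\, u)\,\id,\qquad C_{\ssp(1)}u=\frac1{2n}\sum_aI_auI_a .
\]
The operator $C_{\ssp(n)}$ commutes with multiplication by $I_a$. If $u$ commutes with all $I_a$, then
\[
C_{\ssp(n)}u=-\tfrac12u^{\top}-\tfrac14(\tr\, u)\,\id .
\]
To see this, write $u$ as a quaternionic matrix. Then $C_{\ssp(n)}u$ is the sum of $\frac18XuX$ over the matrices $X=qE_{jk}-\bar qE_{kj}$, where $1\le j,k\le n$ and $q$ runs through the standard basis of $\HH$. The formula follows from $\sum_qqxq=-2\bar x$ and $\sum_q qx\bar q=4\,\mathrm{Re}\,x$.

Since $C_\mm=C_{\so(T)}-C_{\ssp(n)}-C_{\ssp(1)}$, all operators are scalar on each summand, with the following eigenvalues:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & C_{\so(T)} & 2C_{\ssp(n)} & 2nC_{\ssp(1)} & 2nC_\mm & P_t\\ \hline
\ssp(n) & -1 & 1 & -3 & -3(n-1) & 0\\
\ssp(n)\cdot\ssp(1) & 1 & 1 & 1 & n-1 & 0\\
S & 1 & -1 & -3 & 3(n+1) & 2+\frac{3t}{n-1}\\
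S\cdot\ssp(1) & -1 & -1 & 1 & -(n+1) & 2-\frac{t}{n-1}\\
\R\,\id & 1-4n & -(2n+1) & -3 & -3(2n+1)(n-1) & 2n+2-3t\\
\ssp(1) & -1 & -(2n+1) & 1 & (2n+1)(n-1) & 2n+2+t
\end{array}
\]
The last column is nonnegative, because $\frac23(n+1)\le2(n-1)$ for $n\ge2$.
\end{proof}

\subsection{The Jacobi operator}
Let $M$ be a negative quaternion-K\"ahler manifold. Let $V$ be a Euclidean vector bundle with a metric connection and curvature $F_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. For $X\in\so(TM)$ and an orthonormal frame $\{e_i\}$, put
\[
F(X)=\frac12\sum_{i,j}\langle Xe_j,e_i\rangle F_{e_i,e_j}.
\]
For $V=TM$, this is the curvature operator $R$. It preserves the splitting \eqref{eq:splitting}, and
\begin{equation}\label{eq:curv}
R|_{\ssp(1)}=-n\,\id,\qquad R|_{\ssp(n)}=-\id+W,\qquad R|_\mm=0,
\end{equation}
see \cite[Chap.\ 14]{Bes87}. For each summand $\fa$ in \eqref{eq:splitting}, and for $\fa=\so(TM)$, we define
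\[
\rho_\fa=\sum_\beta X_\beta R(X_\beta)\in\End(TM),\qquad F_\fa=\sum_\beta X_\beta\otimes F(X_\beta)\in\End(TM\otimes V).
\]
We have $\rho_{\so(TM)}=-\Ric=n+2$. Together with \eqref{eq:curv}, this gives
\begin{equation}\label{eq:rho}
\rho_{\ssp(1)}=\tfrac32,\qquad \rho_\mm=0,\qquad\rho_{\ssp(n)}=n+\tfrac12 .
\end{equation}
The \emph{Jacobi operator} on sections $\eta=\sum_ie_i\otimes\eta_i$ of $TM\otimes V$ is
\[
J=\nabla^*\nabla+\Ric-2F_{\so(TM)},\qquad\text{where}\quad (F_{\so(TM)}\eta)_i=\sum_jF_{e_i,e_j}\eta_j .
\]

\begin{Proposition}\label{prop:jacobi}
Put $c=n+2$ if $V$ is a tensor bundle and $c=2n$ if $V$ is an instanton. Then $(J\eta,\eta)_{L^2}\ge c\,\|\eta\|^2_{L^2}$ for all compactly supported smooth sections $\eta$ of $TM\otimes V$.
\end{Proposition}

\begin{proof}
Let $C_\fa$ and $P_t$ act on the first two factors of $TM\otimes TM\otimes V$. Since $C_\fa$ is parallel and the $X_\beta$ are skew-symmetric, the Ricci identity gives
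\begin{equation*}
\begin{split}
\nabla^*C_\fa\nabla\eta&=\sum_{\beta,i,j}\langle X_\beta e_j,e_i\rangle(X_\beta\otimes\id)\nabla^2_{e_i,e_j}\eta\\
&=\sum_\beta(X_\beta\otimes\id)\big(R(X_\beta)\otimes\id+\id\otimes F(X_\beta)\big)\eta\;=\;(\rho_\fa+F_\fa)\eta .
\end{split}
\end{equation*}
In both cases of the proposition, $F_\mm=0$. Using \eqref{eq:rho}, we obtain
\[
\nabla^*P_t\nabla=\nabla^*\nabla-(2n+1)-\tfrac32t-2F_{\ssp(n)}-tF_{\ssp(1)},
\]
and therefore
\begin{equation}\label{eq:weitzenboeck}
J=\nabla^*P_t\nabla+\left(n-1+\tfrac32t\right)+(t-2)F_{\ssp(1)} .
\end{equation}
For a tensor bundle, take $t=2$. For an instanton, $F_{\ssp(1)}=0$ and we take $t=\frac23(n+1)$. In either case, \eqref{eq:weitzenboeck} reads $J=\nabla^*P_t\nabla+c$, and $P_t\ge0$ by Lemma \ref{lem:algebra}.
\end{proof}

\begin{Remark}
For $V=TM$, the restriction of $J-\Ric$ to symmetric $2$-tensors is the Einstein operator $\Delta_E=\nabla^*\nabla-2\mathring R$. So Proposition \ref{prop:jacobi} gives $\Delta_E\ge2(n+2)$. This is the estimate which is obtained in \cite{KS24} by embedding the symmetric $2$-tensors into the $4$-forms.
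\end{Remark}

\subsection{Proof of Theorem \ref{thm:gap}}
The remaining step is that $\nabla$ intertwines $\nabla^*\nabla$ with $J$.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The connection on $V$ satisfies the Yang--Mills equation $\sum_j(\nabla_{e_j}F)_{e_j,\,\cdot}=0$. For tensor bundles, this follows from the Einstein equation and the second Bianchi identity. For instantons, it follows from the Bianchi identity, because $*F$ is a constant multiple of $F\wedge\Omega^{n-1}$, where $\Omega$ is the parallel $4$-form \cite{GP91}. Let $s$ be a smooth section of $V$. Commuting derivatives twice, we get
\[
\sum_j\nabla^3_{e_j,e_j,e_i}s=\sum_j\nabla^3_{e_i,e_j,e_j}s+\nabla_{\Ric(e_i)}s-2\sum_jF_{e_i,e_j}\nabla_{e_j}s .
\]
With $L=\nabla^*\nabla$, this says that $\nabla Ls=J\nabla s$. If $s$ has compact support, Proposition \ref{prop:jacobi} yields
\[
\|Ls\|_{L^2}^2=(J\nabla s,\nabla s)_{L^2}\ge c\,\|\nabla s\|^2_{L^2}=c\,(Ls,s)_{L^2}.
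\]
As $M$ is complete, $L$ is essentially self-adjoint on compactly supported sections. Hence the inequality holds on the whole domain of $L$. By the spectral theorem, every $\mu$ in the spectrum satisfies $\mu\geq 0$ and $\mu^2\ge c\mu$.
\end{proof}

\section{Rigidity of the Wolf spaces}\label{sec:rigidity}

Throughout this section, $M^{4n}$ is a negative quaternion-K\"ahler manifold. We write $TM^\C=\EM\otimes\HM$, where $\EM$ and $\HM$ are the standard representations of $\Sp(n)$ and $\Sp(1)$. The curvature tensors of hyper-K\"ahler type form a parallel bundle $\cV$ with $\cV^\C=\Sym^4\EM$. The tensor $W$ is a section of $\cV$, and $\nabla W=\nabla R$.

\subsection{A Poincar\'e inequality}

\begin{Proposition}\label{prop:poincare}
If $M$ is not locally symmetric, every locally Lipschitz $L^2$-section $s$ of $\cV$ satisfies
\[
\int_M|\nabla s|^2\dv\ge2n\int_M|s|^2\dv .
\]
\end{Proposition}

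\begin{proof}
Since $\scal\ne0$, the manifold is locally irreducible \cite[Thm.\ 14.45]{Bes87}. By Berger's classification, its holonomy group is all of $\Sp(1)\cdot\Sp(n)$. The representation $\Sym^4\EM$ is irreducible and nontrivial, so $\cV$ has no nonzero parallel section. Furthermore, $\Sp(1)$ acts trivially on $\Sym^4\EM$, so $\cV$ is an instanton by \eqref{eq:curv}. Theorem \ref{thm:gap} now shows that $\nabla^*\nabla\ge2n$ on $\cV$. If $\nabla s$ is square integrable, then $s$ lies in the form domain of $\nabla^*\nabla$ by completeness. Otherwise there is nothing to prove.
\end{proof}

We also need the differential equation satisfied by $W$. Let $Q(R)=R^2+R^\#$ be Hamilton's quadratic map. On an Einstein manifold with $\Ric=-(n+2)g$, one has
\begin{equation}\label{eq:bochner}
\nabla^*\nabla R=G(R),\qquad G(R):=2(n+2)R+2Q(R).
\end{equation}
In particular, $G$ vanishes at $R_0$ and on $\cW$. For quaternion-K\"ahler curvature tensors, $Q(R_0+W)=Q(R_0)+Q(W)$, see \cite[Sec.\ 4]{Bre10}. Hence
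\begin{equation}\label{eq:bochnerW}
\nabla^*\nabla W=G(R)=2(n+2)W+2Q(W).
\end{equation}

\begin{Lemma}\label{lem:cubic}
Every $W\in\cV$ satisfies $\langle Q(W),W\rangle=3\,\tr\, W^3$.
\end{Lemma}

\begin{proof}
The invariant cubic forms on $\Sym^4\EM$ are spanned by complete contractions with the symplectic form. A contraction within one symmetric factor vanishes, so each pair of factors is contracted exactly twice. Thus the two sides are proportional. To find the constant, let $W$ be supported on a quaternionic line $\HH\subset\HH^n$. Then $W$ is a trace-free symmetric $3\times3$-matrix and $W^\#=2\,\mathrm{adj}(W)$. Therefore $\langle W^\#,W\rangle=6\det W=2\,\tr\, W^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
On the open set $U$, the unit section $w=W/|W|$ satisfies $|\nabla w|\le|\nabla W|/|W|<1$. Let $\varphi$ be a bounded Lipschitz function in $L^2(M)$ which vanishes outside $U$. Then $s=\varphi w$, extended by zero, is Lipschitz, and $|\nabla s|^2\le|d\varphi|^2+\varphi^2$ almost everywhere. Proposition \ref{prop:poincare} gives
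\begin{equation}\label{eq:dirichlet}
\int_M|d\varphi|^2\dv\ge a^2\int_M\varphi^2\dv,\qquad a=\sqrt{2n-1}.
\end{equation}
So far we have not used that the volume is finite. Since it is, $U\neq M$, for otherwise we could take $\varphi=1$. Now choose
\[
\varphi=\sinh\big(a\min\{r,\dist(\,\cdot\,,M\setminus U)\}\big).
\]
Almost everywhere, $|d\varphi|^2-a^2\varphi^2$ is at most $a^2$ on $U\setminus U_r$, equals $-a^2\sinh^2(ar)$ on $U_r$, and vanishes outside $U$. Hence $\sinh^2(ar)\vol(U_r)\le\vol(U\setminus U_r)$, which is (1).

The first inequality in (2) is Proposition \ref{prop:poincare} for $s=W$. It implies the second one, because \eqref{eq:bochnerW} and Lemma \ref{lem:cubic} give
\[
\int_M|\nabla W|^2\dv=2(n+2)\int_M\tr\, W^2\dv+6\int_M\tr\, W^3\dv .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isolated}]
The orbifold $\Gamma\backslash X$ is complete and has finite volume. Its singular set has codimension at least two, and hence capacity zero. By cutting off the constant function, we find a smooth function $\varphi$ with compact support in the regular part such that $\int|d\varphi|^2\dv<\int\varphi^2\dv$. Let $K$ be a compact domain in the regular part whose interior contains this support.

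Since $|W|^2=|R|^2-|R_0|^2$, the condition $|\nabla R|<|W|$ only involves the $3$-jet of the metric, and it holds on $X$. For small $\delta$, a domain in $M$ which is $\delta$-close to $K$ therefore lies in $U$, and the transplanted function $\varphi$ violates \eqref{eq:dirichlet}. So $M$ is locally symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}
We have to pass from a bound on $\dW$ to a bound on $\nabla W$. Exponents below $2$, which we need for Theorem \ref{thm:proportion}, are made possible by a refined Kato inequality. See \cite{CGH00} for the general principle.

\begin{Lemma}\label{lem:kato}
For every unit vector $e$, we have $\langle\nabla_eW,W\rangle^2\le\frac35|W|^2|\nabla W|^2$.
\end{Lemma}

\begin{proof}
Let $a_1,a_2,a_3\in\EM$ and let $h,h'$ be a basis of $\HM$. The second Bianchi identity, evaluated on $a_1\otimes h$, $a_2\otimes h$, $a_3\otimes h'$, gives
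\[
(\nabla_{a_1\otimes h}W)(a_2,a_3,\cdot,\cdot)=(\nabla_{a_2\otimes h}W)(a_1,a_3,\cdot,\cdot).
\]
So $\nabla W$ is a section of $\Sym^5\EM\otimes\HM$. It remains to show that for $|W|=1$, the projection of $e\otimes W$ to this subspace has squared norm at most $\frac35$.

As $e$ is real, we can write $e=\frac1{\sqrt2}(b_1\otimes h_1+b_2\otimes h_2)$ with orthonormal pairs $b_1,b_2\in\EM$ and $h_1,h_2\in\HM$. Let $\iota_kW$ be the Hermitian contraction of $W$ with $b_k$ in the first slot. The symmetrisation of $b_k\otimes W$ has squared norm $\frac15(1+4|\iota_kW|^2)$, and $|\iota_1W|^2+|\iota_2W|^2\le1$. Averaging over $k=1,2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
By H\"older's inequality, we may assume that $p\le2$. Put $\gamma=p-1\in(\frac13,1]$ and let $\mu$ be the Riemannian measure, normalised to total mass one. We assume $\varepsilon\le1$ and write $C$ for constants depending only on $n$ and $p$.

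Let $u=1+|W|^2$ and $\Delta=\nabla^*\nabla$. By \eqref{eq:bochnerW}, we have $-\Delta u=2|\nabla W|^2-2\langle G(R),W\rangle$, and Lemma \ref{lem:kato} gives $|du|^2\le\frac{12}5u|\nabla W|^2$. Therefore,
\[
-\Delta u^{\gamma/2}\;\ge\;\gamma\, u^{\gamma/2-1}\left(\frac{3\gamma-1}{5}|\nabla W|^2-\langle G(R),W\rangle\right).
\]
The quadratic polynomial $G$ vanishes on the compact set $\cW$, so $|G(R)|\le C(\dW+\dW^2)$. Moreover, $\sqrt u$ is comparable to $1+\dW$. Since $\gamma>\frac13$, we obtain
\begin{equation}\label{eq:subsolution}
u^{\gamma/2-1}|\nabla W|^2\;\le\;-\frac{5}{\gamma(3\gamma-1)}\Delta u^{\gamma/2}+C(\dW+\dW^{\,p}).
\end{equation}
As the Ricci curvature is bounded below, there is a smooth proper function $f\geq0$ on $M$ with $|df|$ and $|\Delta f|$ bounded \cite[Thm.\ I.4.2]{SY94}. From it we get compactly supported functions $0\le\chi_j\le1$ which converge pointwise to $1$ and satisfy $\sup|\Delta\chi_j|\to0$. We multiply \eqref{eq:subsolution} by $\chi_j$ and integrate by parts. The function $u^{\gamma/2}$ is integrable, so Fatou's lemma gives
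\begin{equation}\label{eq:gradient}
\int_Mu^{\gamma/2-1}|\nabla W|^2\,d\mu\le C\int_M(\dW+\dW^{\,p})\,d\mu\le C\varepsilon^{1/p}.
\end{equation}

Now consider the bounded section $s=W/u$ of $\cV$. It satisfies $|\nabla s|\le3|\nabla W|/u$, so \eqref{eq:gradient} implies
\[
\int_M|\nabla s|^2\,d\mu\le C\varepsilon^{1/p}.
\]
On the other hand, $|R|^2-|R_0|^2$ is positive on $\cW$. Hence there is a $b>0$, depending only on $n$, such that $|s|\ge b$ wherever $\dW\le b$. By Chebyshev's inequality,
\[
\int_M|s|^2\,d\mu\ge b^2(1-b^{-p}\varepsilon).
\]
If $\varepsilon$ is small enough, $s$ violates the inequality of Proposition \ref{prop:poincare}. Thus $M$ is locally symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:proportion}}
We use three known facts about complete $4n$-manifolds with $\Ric=-(n+2)g$ in which all unit balls have volume at least $v$.
\begin{enumerate}
\item[(a)] A pointed sequence of such manifolds subconverges in the measured Gromov--Hausdorff sense. The regular set of the limit is open, connected and of full measure. It is a smooth Einstein manifold, and the convergence is smooth on it \cite{CC}.
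\item[(b)] For fixed $t>0$, the heat kernel satisfies $k_t(x,y)\le C(n,v,t)\,e^{-\dist(x,y)^2/5t}$ \cite{LY86}.
\item[(c)] Every unit ball $B$ satisfies $\int_B|R|^2\dv\le C(n,v)$ \cite{JN21}.
\end{enumerate}
To transfer estimates from the universal cover $\widetilde M$ to $M$, note that every measurable function $\kappa\geq 0$ on $\widetilde M\times\widetilde M$ which is invariant under the diagonal action of $\pi_1(M)$ satisfies
\begin{equation}\label{eq:fubini}
\int_M\int_{\widetilde M}\kappa(x,z)\,dz\,dx=\int_M\int_{\widetilde M}\kappa(x,z)\,dx\,dz .
\end{equation}
The idea is that analyticity spreads the smallness of $\dW$ over large balls, and the spectral gap then spreads it over almost all of $M$.

\begin{proof}[Proof of Theorem \ref{thm:proportion}]
Suppose the theorem fails. Then there are manifolds $M_j$ as in the statement, none of them locally symmetric, such that the sets $A_j=\{\dW\le1/j\}$ satisfy $\mu_j(A_j)\ge\alpha$. Here $\mu_j$ is the normalised Riemannian measure. Fix $\delta>0$ and let $Z_j=\{\dW\ge\delta\}$. We use the same letters for the preimages in $\widetilde M_j$, and all balls are taken in $\widetilde M_j$.

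We first claim that for every $r>0$,
\[
\theta_j(r):=\sup_{z\in\widetilde M_j}\vol(A_j\cap B(z,r))\cdot\vol(Z_j\cap B(z,r))\longrightarrow0 .
\]
Otherwise, by Bishop's inequality, there are a subsequence, points $z_j$ and a constant $c>0$ such that both factors are at least $c$. Pass to a limit of $(\widetilde M_j,z_j)$ as in (a). We find a compact subset $K$ of the regular set whose image in $\widetilde M_j$ covers $B(z_j,r)$ up to volume $c/2$ for large $j$. The functions $\dW$ converge uniformly on $K$. Hence, on the limit, $\dW$ vanishes on a subset of $K$ of positive measure, and $\dW\ge\delta$ at some point of $K$.

The invariant polynomials of a compact group separate its orbits. So $\cW$ is the zero set of an $\mathrm O(4n)$-invariant polynomial $h$. Einstein metrics are real analytic, so $h(R)$ is an analytic function on the connected regular set. It vanishes on a set of positive measure but not identically. This contradiction proves the claim.

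Next, fix $t>0$ and let
\[
m_j=\int_{A_j}e^{-t\Delta}\mathbf 1_{Z_j}\,d\mu_j=\int_{A_j}\int_{\widetilde M_j}k_t(x,y)\mathbf 1_{Z_j}(y)\,dy\,d\mu_j(x).
\]
By (b) and Bishop's inequality, the pairs with $\dist(x,y)\geq r$ contribute an amount which tends to zero as $r\to\infty$, uniformly in $j$. By (b) and \eqref{eq:fubini}, the other pairs contribute at most
\begin{equation*}
\begin{split}
&\frac Cv\int_{A_j}\vol(B(x,1))\,\vol(Z_j\cap B(x,r))\,d\mu_j(x)\\
&\qquad\le\frac Cv\int_{M_j}\vol(A_j\cap B(z,1))\,\vol(Z_j\cap B(z,r+1))\,d\mu_j(z)\;\le\;\frac Cv\,\theta_j(r+1).
\end{split}
\end{equation*}
Thus $m_j\to0$. On the other hand, Theorem \ref{thm:gap} for the trivial line bundle gives
\[
m_j\ge\mu_j(A_j)\mu_j(Z_j)-e^{-2nt}\ge\alpha\,\mu_j(Z_j)-e^{-2nt}.
\]
Since $t$ was arbitrary, we conclude that $\mu_j(Z_j)\to0$.

Finally, (c) and \eqref{eq:fubini} show that $\int_{M_j}\dW^2\,d\mu_j\le C(n,v)$. By H\"older's inequality,
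\[
\int_{M_j}\dW^{3/2}\,d\mu_j\le\delta^{3/2}+C\mu_j(Z_j)^{1/4}.
\]
As $\delta$ was arbitrary, the left hand side tends to zero. By Theorem \ref{thm:mean} with $p=\frac32$, the manifold $M_j$ is locally symmetric for large $j$, contrary to our assumption.
\end{proof}

\end{document}
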